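\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\St}{St}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The action spectrum of piecewise algebraic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The actions of the closed characteristics on the boundary of a smooth star-shaped domain $K\subset\CC^n$ form a nowhere dense set $\Sigma(K)$.
We ask whether this remains true for domains given by finitely many polynomial inequalities.
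For a convex polytope it does: $\Sigma(K)$ is closed and lies in the field generated by the coordinates of the vertices.
It follows that all Ekeland--Hofer, Gutt--Hutchings and ECH capacities of a rational convex polytope are rational.
For a polyhedral domain in $\CC^2$ the set $\Sigma(K)$ is countable even without convexity.
In general the answer is negative.
The set $\Sigma(K)$ contains a half-line for a star-shaped polyhedron in $\CC^3$, and for an intersection of twenty ellipsoids in $\CC^8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\CC^n$ carries its standard symplectic form $\omega$, and all paths are Lipschitz.
The boundary of a domain $K\subset\CC^n$ carries distinguished paths, the characteristics, which make sense even if $K$ has corners (see Subsection~\ref{ssec:characteristics}, and \cite{Clarke,Kunzle,AO} for convex $K$).
The actions of the closed characteristics form the \emph{action spectrum} $\Sigma(K)\subset\R$.
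This paper is about the size of $\Sigma(K)$ when $K$ is a polyhedron or an intersection of ellipsoids.

If $K$ is smooth and star-shaped, then $\Sigma(K)$ is closed and nowhere dense (\cite[\S 3.7]{CHLS}, \cite[\S 5.2]{HZ}).
This Sard-type property is a basic tool of symplectic topology, because it forces a continuous function with values in $\Sigma(K)$ to be locally constant.
Its proof needs a smooth flow.
On a boundary with corners, characteristics can branch and merge, and a priori they can turn infinitely often in finite time.
So the question arises whether the property holds for domains defined by finitely many polynomial inequalities.
We know of no earlier answer, even for convex polytopes.

The closest results concern special closed characteristics.
Haim-Kislev proved that the \emph{least} element of $\Sigma(K)$ for a convex polytope $K$ is the action of a polygon, and found a combinatorial formula for it \cite{HK1}.
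The characteristics of least action are studied further in \cite{HK2}.
For convex polytopes in $\CC^2$ without Lagrangian $2$-faces, Chaidez and Hutchings \cite{CH} compared the polygonal closed characteristics with the Reeb orbits of bounded rotation number on smoothings.

For a convex polytope $K$ of any dimension we show that \emph{every} closed characteristic can be straightened to a polygonal one with the same action (see Proposition~\ref{prp:straightening}).
We deduce (see Theorem~\ref{thm:convex}) that
$$\Sigma(K)\subset F$$
whenever $K$ is defined over a subfield $F\subset\R$.
In particular, $\Sigma(K)$ is countable and nowhere dense.
As a consequence, all Ekeland--Hofer, Gutt--Hutchings and ECH capacities of $K$ lie in $F$ (see Corollary~\ref{cor:capacities}).

In Section~\ref{sec:four} we drop convexity and prove that $\Sigma(K)$ is countable for every polyhedral domain $K\subset\CC^2$ (see Theorem~\ref{thm:four}).

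In Section~\ref{sec:interval} we show that the general answer is negative.
For every $n\geq3$ there is a star-shaped polyhedral domain $K\subset\CC^n$, as close to a cube as we wish, such that $\Sigma(K)$ contains a half-line (see Theorem~\ref{thm:star}).
By Theorem~\ref{thm:four}, the bound $n\geq3$ is sharp.
Convexity alone does not help either.
For every $n\geq8$ there is an intersection $K\subset\CC^n$ of twenty ellipsoids, as close to a ball as we wish, such that $\Sigma(K)$ contains a half-line (see Theorem~\ref{thm:ellipsoids}).
We do not know the least dimension in which a convex semialgebraic example exists.

Both examples rest on a version of Euclid's algorithm that is performed by moving along the characteristics of four hyperplanes (see Section~\ref{sec:euclid}).
The resulting paths turn infinitely often in finite time, like the optimal trajectories found by Fuller \cite{Fuller}.
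The idea that an infinite sequence of discrete choices can produce an interval of critical values goes back to Kupka \cite{Kupka}.
The auxiliary paths of Subsection~\ref{ssec:ellipsoids} are abnormal extremals in the sense of control theory, see \cite{Montgomery}.

\section{Preliminaries}

\subsection{Paths and their action}

Put $\langle x,y\rangle:=\sum_j\bar x_jy_j$ and $\omega(x,y):=\im\langle x,y\rangle$ for $x,y\in\CC^n$.
We write $|x|$ for the Euclidean norm and $\|x\|$ for the largest absolute value of the $2n$ real coordinates.
The \emph{action} of a path $\gamma$ is
$$\A(\gamma):=\frac12\int\omega(\gamma,\dot\gamma)\,dt.$$
It is invariant under monotone reparametrization.
For a closed path it is also invariant under translation.

\begin{lemma}\label{lem:comparison}
Suppose $\gamma_1,\gamma_2:[0,T]\to\CC^n$ are closed paths with $\omega(\gamma_1-\gamma_2,\dot\gamma_1+\dot\gamma_2)=0$ almost everywhere.
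Then $\A(\gamma_1)=\A(\gamma_2)$.
\end{lemma}

\begin{proof}
Integrate the identity
\[
\omega(\gamma_1-\gamma_2,\dot\gamma_1+\dot\gamma_2)=\omega(\gamma_1,\dot\gamma_1)-\omega(\gamma_2,\dot\gamma_2)+\frac{d}{dt}\,\omega(\gamma_1,\gamma_2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:partition}
Suppose a neighborhood $U_a$ is given for each point $a$ of a set $X\subset\CC^n$.
Then any path $\gamma:[0,T]\to X$ splits into finitely many pieces, each of which lies in $U_a$ for one of its own two endpoints $a$.
\end{lemma}

\begin{proof}
Let $t^*$ be the supremum of those $t$ for which $\gamma|_{[0,t]}$ splits in this way.
Near $t^*$ the path lies in $U_{\gamma(t^*)}$.
Hence $\gamma|_{[0,t^*]}$ splits, and if $t^*<T$ we can add one more piece.
So $t^*=T$.
\end{proof}

\subsection{Characteristics}\label{ssec:characteristics}

A \emph{convex body} is a compact convex set with nonempty interior.
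A \emph{polyhedral domain} in $\CC^n$ is a finite union of simplices that is a topological $2n$-manifold with boundary.
A \emph{convex polytope} is a convex polyhedral domain.
We call a compact set $K$ \emph{star-shaped} if $tK$ lies in the interior of $K$ for all $0\leq t<1$.

Let $K$ be a convex body or a polyhedral domain.
For $x\in K$ consider the convex cone
$$R_K(x):=\{v\in\CC^n\mid \omega(y-x,v)\leq0\ \text{ for all $y\in K$ close to $x$}\}.$$
It vanishes at interior points.
For convex $K$ the words ``close to $x$'' can be omitted, and $R_K(x)$ is the outer normal cone multiplied by $i$.

\begin{definition}
A \emph{characteristic} of $K$ is a path $\gamma$ in $\partial K$ such that $\dot\gamma(t)\in R_K(\gamma(t))$ for almost all $t$.
A \emph{closed characteristic} is a characteristic that is closed and nonconstant.
The \emph{action spectrum} $\Sigma(K)$ is the set of actions of the closed characteristics of $K$.
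\end{definition}

For convex bodies this is the usual notion of a generalized closed characteristic, with multiple covers allowed.

\begin{lemma}\label{lem:halfline}
Take $c,\eta>0$.
Suppose every number in $[c-\eta,c+\eta]$ is the action of a closed characteristic through a fixed point of $\partial K$.
Then $\Sigma(K)$ contains a half-line.
\end{lemma}

\begin{proof}
Concatenations of $k$ such characteristics give $[kc-k\eta,kc+k\eta]\subset\Sigma(K)$.
For large $k$ consecutive intervals overlap.
\end{proof}

\subsection{Limits of convex bodies}

The next lemma is standard.
We include the proof for completeness.

\begin{lemma}\label{lem:limit}
Suppose convex bodies $K_m$ converge to a convex body $K$ in the Hausdorff metric.
\begin{enumerate}
\item For large $m$ the sets $\Sigma(K_m)$ have a common positive lower bound.
\item If $c_m\in\Sigma(K_m)$ and $c_m\to c\in\R$, then $c\in\Sigma(K)$.
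\end{enumerate}
In particular, $\Sigma(K)$ is a closed subset of $\R$ consisting of positive numbers.
\end{lemma}

\begin{proof}
We may assume that all $K_m$ contain the ball of radius $r>0$ about $0$.
Then $\omega(x,v)\geq r|v|$ for $v\in R_{K_m}(x)$.
Hence a closed characteristic $\gamma$ of length $\ell$ satisfies
$$\frac{r\ell}{2}\leq\A(\gamma)=\frac12\int\omega(\gamma-\gamma(0),\dot\gamma)\,dt\leq\frac{\ell^2}{4}.$$
So $\ell\geq2r$ and $\A(\gamma)\geq r^2$, which proves (1).

Take closed characteristics $\gamma_m:[0,1]\to\partial K_m$ of constant speed and of action $c_m$.
By the same inequality their speeds are bounded.
After passing to a subsequence, $\gamma_m\to\gamma$ uniformly and $\dot\gamma_m\to\dot\gamma$ weakly in $L^2$.
Then $\gamma$ is a closed path in $\partial K$ with $\A(\gamma)=c>0$.
For $y\in K$ choose $y_m\in K_m$ tending to $y$.
The inequality $\omega(y_m-\gamma_m,\dot\gamma_m)\leq0$ passes to the weak limit, so $\omega(y-\gamma,\dot\gamma)\leq0$ almost everywhere.
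Letting $y$ run over a countable dense subset of $K$, we see that $\gamma$ is a characteristic.
\end{proof}

\section{$\Sigma(K)$ for a convex polytope $K$}

In this section $K\subset\CC^n$ is a convex polytope.
As $\omega$ is nondegenerate, we can write
\begin{equation}\label{eq:polytope}
K=\{x\mid\omega(x,u_j)\leq b_j\ \text{ for } j=1,\dots,m\}.
\end{equation}
For $x\in K$ put $I(x):=\{j\mid\omega(x,u_j)=b_j\}$.
By the Farkas lemma, $R_K(x)$ is the cone generated by the $u_j$ with $j\in I(x)$.

\subsection{Straightening a characteristic}

Each point $a\in\partial K$ has a neighborhood $U_a$ in $\partial K$ on which $I(x)\subset I(a)$.
Thus $R_K(x)\subset R_K(a)$ for $x\in U_a$.
For a face or a simplex $\sigma$ we denote by $T\sigma$ the linear subspace parallel to it.

\begin{lemma}\label{lem:local}
Suppose $\gamma:[0,T]\to U_a$ is a characteristic with $\gamma(0)=a$ or $\gamma(T)=a$.
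\begin{enumerate}
\item The vectors $x(t):=\gamma(t)-a$ span an isotropic real subspace $L$.
\item The segment from $\gamma(0)$ to $\gamma(T)$ is a characteristic of action $\A(\gamma)$.
\item There is a face $\sigma$ of $K$ such that $L\subset\ker(\omega|_{T\sigma})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa:=1$ if $\gamma(0)=a$ and $\kappa:=-1$ otherwise.
The velocity of $\gamma$ lies in the closed convex cone $R_K(a)$.
Integrating it, we get $\kappa x(t)\in R_K(a)$ for all $t$.
Since $\gamma(s)\in K$, this gives
$$\kappa\,\omega(x(s),x(t))\leq0\qquad\text{for all } s,t.$$
The left side changes sign when $s$ and $t$ are exchanged, so it vanishes.
This proves (1).

The vector $w:=\gamma(T)-\gamma(0)$ lies in $R_K(a)$.
If $p$ is a point of the segment, then $p-a$ is a real multiple of $w$.
Hence $\omega(y-p,w)=\omega(y-a,w)\leq0$ for all $y\in K$, that is, $w\in R_K(p)$.
For $w\neq0$ this also shows that $p\in\partial K$, and for $w=0$ we have $p=a$.
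So the segment is a characteristic.
By (1) we have $\omega(x,\dot x)=0$ almost everywhere.
Therefore $\gamma$ and the segment both have action $\frac12\omega(a,w)$, which proves (2).

Put $\sigma:=\{y\in K\mid\omega(y-a,x(t))=0\text{ for all }t\}$.
As $\kappa x(t)\in R_K(a)$, this set is an intersection of faces, and so it is a face.
By (1) it contains $\gamma$, hence $L\subset T\sigma$.
By its definition, $\omega(T\sigma,L)=0$.
\end{proof}

By a \emph{polygon} we mean a closed path that consists of finitely many segments.

\begin{proposition}\label{prp:straightening}
Every closed characteristic of $K$ has an inscribed polygon that is a closed characteristic of the same action.
If $\dim\ker(\omega|_{T\sigma})\leq1$ for all faces $\sigma$ of $K$, then every closed characteristic is itself a polygon.
\end{proposition}

\begin{proof}
Split the characteristic by Lemma~\ref{lem:partition} and replace each piece by its chord, using Lemma~\ref{lem:local}(2).
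The resulting polygon is nonconstant because its action is positive.
Under the additional assumption each piece lies on a line by Lemma~\ref{lem:local}(3).
It is traversed monotonically, because $K$ has interior points and so $R_K(a)$ contains no line.
\end{proof}

For $n=2$ the additional assumption says that $K$ has no Lagrangian $2$-face, as in \cite{CH}.

\subsection{Rationality of the actions}

We say that $K$ is \emph{defined over} a subfield $F\subset\R$ if the real coordinates of its vertices lie in $F$.
In this case we choose the numbers $b_j$ and the real coordinates of the $u_j$ in \eqref{eq:polytope} to lie in $F$.

\begin{theorem}\label{thm:convex}
Suppose a convex polytope $K\subset\CC^n$ is defined over $F$.
Then $\Sigma(K)\subset F$.
In particular, the action spectrum of any convex polytope is countable, closed and nowhere dense.
\end{theorem}

\begin{proof}
Take $c\in\Sigma(K)$.
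By Proposition~\ref{prp:straightening}, $c$ is the action of a polygonal closed characteristic with vertices $p_k$, $k\in\Z/N$.
Put $I_k:=I\big((p_k+p_{k+1})/2\big)$.
All interior points $x$ of the $k$-th edge have $I(x)=I_k$.
Hence $q_k=p_k$ is a solution of the system
$$\omega(q_k,u_j)=\omega(q_{k+1},u_j)=b_j\quad(j\in I_k),\qquad q_{k+1}-q_k\in\sum_{j\in I_k}\R u_j,$$
where $k$ runs over $\Z/N$.
This is a system of linear equations with coefficients in $F$.
So it also has a solution $(q_k)$ with real coordinates in $F$.
(The points $q_k$ need not lie in $K$.)

Let $\gamma_1$ and $\gamma_2$ be the polygons with vertices $p_k$ and $q_k$, with the $k$-th edge parametrized affinely by $[k,k+1]$.
On this interval $\omega(\gamma_1-\gamma_2,u_j)=0$ for $j\in I_k$, and both velocities lie in the span of these $u_j$.
By Lemma~\ref{lem:comparison},
$$c=\A(\gamma_1)=\A(\gamma_2)=\frac12\sum_k\omega(q_k,q_{k+1})\in F.$$

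Any convex polytope is defined over a countable field.
Its spectrum is closed by Lemma~\ref{lem:limit}, and a countable closed set is nowhere dense.
\end{proof}

\begin{remark}
The set $\Sigma(K)$ need not be discrete.
Put $g(z):=|\re z|+|\im z|$ and $K:=\{g(z_1)+g(z_2)\leq1\}\subset\CC^2$.
The solutions of $\dot z_j=i\nabla g(z_j)$ in $\partial K$ are characteristics with $\omega(z,\dot z)=1$, and $z_j$ has period $4g(z_j)$.
Taking $g(z_1)=l/(k+l)$ we get $2kl/(k+l)\in\Sigma(K)$ for all positive integers $k,l$.
\end{remark}

\subsection{The capacities of a convex polytope}

We consider three sequences of symplectic capacities: those of Ekeland and Hofer \cite{EH}, those of Gutt and Hutchings \cite{GH} and, for $n=2$, the ECH capacities of Hutchings \cite{Hutchings}.
From these papers we need two facts about each such capacity $c$.
\begin{enumerate}
\item On convex bodies, $c$ is finite, monotone under inclusion, invariant under translations and homogeneous of degree $2$.
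Hence it is continuous in the Hausdorff metric.
\item If $K$ is a smooth convex body all of whose closed characteristics are nondegenerate, then $c(K)$ is a finite sum of elements of $\Sigma(K)$.
For the first two sequences the sum has one term.
\end{enumerate}

\begin{corollary}\label{cor:capacities}
Suppose a convex polytope $K$ is defined over $F$.
Then all Ekeland--Hofer capacities, all Gutt--Hutchings capacities and, for $n=2$, all ECH capacities of $K$ lie in $F$.
\end{corollary}

\begin{proof}
Nondegeneracy is a $C^\infty$-generic property of smooth positively curved hypersurfaces.
So $K$ is a limit of bodies $K_m$ as in (2).
By (1), $c(K_m)\to c(K)$.
By Lemma~\ref{lem:limit}(1), the number of terms in the sum that represents $c(K_m)$ is bounded.
Pass to a subsequence along which this number is constant and each term converges.
By Lemma~\ref{lem:limit}(2), $c(K)$ is a finite sum of elements of $\Sigma(K)$.
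Now apply Theorem~\ref{thm:convex}.
\end{proof}

\section{$\Sigma(K)$ for a polyhedral domain $K\subset\CC^2$}\label{sec:four}

In this section $K\subset\CC^2$ is a polyhedral domain, and we fix a triangulation of the $3$-manifold $\partial K$ by affine simplices.
For $a\in\partial K$ let $\St(a)$ be the union of the open simplices whose closure contains $a$.
It is a neighborhood of $a$ in $\partial K$.

If $x$ lies in an open simplex $\sigma$, then $\omega(T\sigma,R_K(x))=0$, because $x\pm\xi\in K$ for all small $\xi\in T\sigma$.
This has two consequences for a characteristic $\gamma$.
First, $\dot\gamma\in\ker(\omega|_{T\sigma})$ at almost all times at which $\gamma$ is in $\sigma$.
Second,
\begin{equation}\label{eq:cone}
\omega(\gamma-a,\dot\gamma)=0\quad\text{at almost all times at which $\gamma$ is in $\St(a)$.}
\end{equation}

\subsection{The flow on $\partial K\setminus B$}

Let $B$ be the union of the closed simplices on which $\omega$ vanishes.
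It contains the $1$-skeleton.
Its complement consists of the open tetrahedra and of those open triangles on which $\omega$ is nondegenerate.
We call the latter \emph{symplectic triangles}.

On an open tetrahedron $\tau$ the cone $R_K$ is a constant ray $\R_{\geq0}v_\tau$, where $v_\tau$ spans $\ker(\omega|_{T\tau})$.
Take a symplectic triangle $\sigma$ between tetrahedra $\tau$ and $\tau'$, and let $P$ be the $\omega$-orthogonal complement of $T\sigma$.
Near a point of $\sigma$ the domain $K$ is the product of $T\sigma$ and a sector in $P$.
The vectors $v_\tau$ and $v_{\tau'}$ lie in $P$ and are parallel to the two sides of the sector.
By the definition of $R_K$, both have the sector on their left for the orientation $\omega|_P$.
So one of them points towards $\sigma$ and the other away from it.

Thus the vectors $v_\tau$ define a local flow on $\partial K\setminus B$ with piecewise linear flow boxes.
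It crosses each symplectic triangle transversally and always in the same direction.
Looking in a flow box, we see that a characteristic in $\partial K\setminus B$ runs monotonically along an orbit of this flow.

\begin{lemma}\label{lem:periodic}
Suppose a half-orbit of the flow converges to a point $a\in B$.
Then the sequence of triangles that it crosses is finite or eventually periodic.
\end{lemma}

\begin{proof}
We treat a forward half-orbit; the other case is symmetric.
Assume that the sequence is infinite.
After discarding an initial part, we may replace $\partial K$ by its tangent cone at $a$, where the flow lines are permuted by the dilations about $a$.
Project the orbit radially to the link of $a$.
This link is a $2$-sphere $S$, because $\partial K$ is a $3$-manifold.
No segment of the orbit is radial, since it passes from a triangle into an open tetrahedron.
The symplectic triangles project to finitely many disjoint open arcs.
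The projected curve crosses each arc transversally and always in the same direction.

If the projected curve passes twice through one point, then the sequence is eventually periodic by dilation invariance.
So assume that the curve is simple.
Call an arc \emph{recurrent} if it is crossed infinitely often.
Take a moment by which every recurrent arc has been crossed, and after which no other arc is crossed.

Consider two consecutive crossings of an arc $I$ after this moment.
The piece of the curve between them and the subarc of $I$ that joins them form a Jordan curve $J$.
The projected curve is simple and crosses $I$ in one direction only.
Hence, as in the Poincar\'e--Bendixson theorem, its part before the first crossing and its part after the second lie in different components of $S\setminus J$.
Any other recurrent arc $I'$ meets both parts, so it meets $J$.
As $I'\cap I=\emptyset$, the arc $I'$ is crossed between the two crossings of $I$.
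Exchanging the roles of $I$ and $I'$, we see that it is crossed there exactly once.
So the sequence is eventually periodic, with period the number of recurrent arcs.
\end{proof}

\subsection{Countability}

\begin{theorem}\label{thm:four}
The action spectrum of a polyhedral domain $K\subset\CC^2$ is at most countable.
\end{theorem}

\begin{proof}
Take a closed characteristic $\gamma$ parametrized by arc length.
By Lemma~\ref{lem:partition}, split it into finitely many pieces, each contained in some $\St(a)$.
Suppose such a piece meets $B$, for the first time at $t_1$ and for the last time at $t_2$.
Replace $\gamma|_{[t_1,t_2]}$ by the segments from $\gamma(t_1)$ to $a$ and from $a$ to $\gamma(t_2)$.
Each of them lies in a closed simplex of $B$.
By \eqref{eq:cone}, both the old path and the new one have action $\frac12\omega(a,\gamma(t_2)-\gamma(t_1))$.

Doing this for all pieces, we obtain a closed path $\tilde\gamma$ with $\A(\tilde\gamma)=\A(\gamma)$.
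If $\gamma$ misses $B$, then $\tilde\gamma=\gamma$ is a closed orbit of the flow and consists of finitely many segments.
Otherwise $\tilde\gamma$ is a finite concatenation of segments in $B$ and of orbits that converge to points of $B$ at both ends.
Each such orbit is a chain of segments indexed by an interval in $\Z$.
In all cases each segment of $\tilde\gamma$ lies in a closed simplex $\sigma$ and is parallel to $\ker(\omega|_{T\sigma})$.
Call the resulting cyclically ordered list of simplices the \emph{type} of $\tilde\gamma$.
By Lemma~\ref{lem:periodic} there are only countably many types.

Suppose $\tilde\gamma_1$ and $\tilde\gamma_2$ have the same type.
Parametrize each pair of corresponding segments affinely by a common interval, whose length is the sum of their lengths.
Both paths become $1$-Lipschitz.
At almost every time there is a simplex $\sigma$ such that $\tilde\gamma_1-\tilde\gamma_2\in T\sigma$ and both velocities lie in $\ker(\omega|_{T\sigma})$.
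By Lemma~\ref{lem:comparison}, $\A(\tilde\gamma_1)=\A(\tilde\gamma_2)$.
\end{proof}

\section{Euclid's algorithm on four hyperplanes}\label{sec:euclid}

Consider the following vectors in $\CC^2$:
$$v_1:=(0,1),\qquad v_2:=(0,2+i),\qquad v_3:=(1,i),\qquad v_4:=(i,i).$$
Put $\Pi_j:=\{x\mid\omega(v_j,x)=0\}$.
In the coordinates $x=(\xi,\eta)$ these real hyperplanes are
\begin{align*}
\Pi_1&=\{\eta\in\R\},&\Pi_2&=\{\eta\in\R(2+i)\},\\
\Pi_3&=\{\re\eta=\im\xi\},&\Pi_4&=\{\re\eta=-\re\xi\}.
\end{align*}
Put $E:=\Pi_1\cap\Pi_2=\CC\times\{0\}$.

\begin{definition}
A \emph{move of type $j$} replaces a point $x\in\Pi_j$ by $x+tv_j\in\Pi_j$ for some $t\in\R$.
\end{definition}

The reverse of a move is a move.
The segment traced by a move has zero action.

\begin{lemma}\label{lem:shears}
Suppose $\xi=p+iq$ with $p,q\in\R$, and $\xi'$ is one of the four numbers $\xi\pm q/2$, $\xi\pm ip/2$.
Then three moves take $(\xi,0)$ to $(\xi',0)$, through points $x$ with $\|x\|\leq\max(\|\xi\|,\|\xi'\|)$.
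\end{lemma}

\begin{proof}
The following moves have types $1,3,2$ and $1,4,2$:
\begin{gather*}
(\xi,0)\to(\xi,q)\to\big(\xi+\tfrac q2,\ \tfrac q2(2+i)\big)\to\big(\xi+\tfrac q2,\ 0\big),\\
(\xi,0)\to(\xi,-p)\to\big(\xi-\tfrac{ip}2,\ -\tfrac p2(2+i)\big)\to\big(\xi-\tfrac{ip}2,\ 0\big).
\end{gather*}
The other two maps $\xi\mapsto\xi'$ are the inverses of these two.
\end{proof}

We call these four maps $\xi\mapsto\xi'$ \emph{shears}.

\begin{proposition}\label{prp:euclid}
For each $x\in E$ there is a sequence $x=x_0,x_1,x_2,\dots$ in $\CC^2$ such that $x_{k+1}$ is obtained from $x_k$ by a move and
$$|x_k|\leq2\,(3/4)^{\lfloor k/30\rfloor}\,|x|.$$
\end{proposition}

\begin{proof}
We may assume that $x=(\xi,0)$ with $\xi=p+iq\neq0$.
We claim that at most ten shears take $\xi$ to a point of norm at most $\frac34\|\xi\|$, through points of norm at most $\|\xi\|$.
By symmetry assume that $|p|\geq|q|$.
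Changing $q$ by $\pm|p|/2$ at most three times, we bring it to a value $q'\in[\,|p|/4,\,3|p|/4\,]$ without leaving $[-|p|,|p|\,]$.
Next, decrease the absolute value of the real part by $q'/2$ as long as it exceeds $q'/2$.
This takes at most seven steps, because $q'/2\geq|p|/8$.
The resulting point has norm $q'\leq\frac34\|\xi\|$, which proves the claim.

By Lemma~\ref{lem:shears} these shears amount to thirty moves, some of them possibly trivial.
Repeat the procedure indefinitely, and use that $\|y\|\leq|y|\leq2\|y\|$ for $y\in\CC^2$.
\end{proof}

So every point of the \emph{symplectic} plane $E$ is joined to the origin by a broken line of finite length made of moves.
This should be compared with Lemma~\ref{lem:local}.

\section{When does $\Sigma(K)$ contain an interval?}\label{sec:interval}

In this section $C_1,C_2,C_3$ are absolute constants.

\subsection{A star-shaped polyhedron}

Put $v_5:=(1,1+i)$, and for $\delta>0$ consider the affine hyperplane
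$$\Pi_5:=\{x\mid\omega(v_5,x)=\delta\}=\{\im\xi+\im\eta-\re\eta=\delta\}.$$
The numbers $\omega(v_j,v_k)$ for $1\leq j<k\leq5$, in lexicographic order, are
\begin{equation}\label{eq:gram}
1,\ 1,\ 1,\ 1,\ 2,\ 2,\ 1,\ 1,\ -1,\ -2.
\end{equation}
In particular, none of them is zero.

\begin{lemma}\label{lem:loop}
For $|s|\leq\delta$ there is a closed path in $\CC^2$, based at $0$, of length at most $C_1\delta$ and of action $-s\delta/2$, with the following property.
Apart from its two ends, it is a chain of segments, each of which lies in some $\Pi_j$, $1\leq j\leq5$, and is parallel to the corresponding $v_j$.
\end{lemma}

\begin{proof}
Put $\xi:=i(\delta+s)$.
Consider the three segments
$$(\xi,0)\to(\xi,s)\to\big(\xi+s,\ s(2+i)\big)\to(\xi+s,0).$$
The first and the last are moves of types $1$ and $2$.
The middle one lies in $\Pi_5$ and has displacement $sv_5$, so its action is $-s\delta/2$.
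Both ends of this broken line lie in $E$ and have norm at most $3\delta$.
Join them to $0$ by the broken lines of Proposition~\ref{prp:euclid}, which have zero action.
\end{proof}

\begin{theorem}\label{thm:star}
Take $n\geq3$ and $0<\eps<1/6$, and let $Q\subset\CC^n$ be the cube $\{\|z\|\leq1\}$.
There is a star-shaped polyhedral domain $K$ with $(1-\eps)Q\subset K\subset Q$ such that $\Sigma(K)$ contains a neighborhood of $4$ and a half-line.
\end{theorem}

\begin{proof}
It is enough to treat $n=3$; for larger $n$ take the product with a cube and keep the new coordinates equal to zero.
Fix $\delta>0$ with $C_1\delta<\eps$.
For $x\in\CC^2$ put
$$h(x):=\min\big(|\omega(v_1,x)|,\dots,|\omega(v_4,x)|,\ |\omega(v_5,x)-\delta|\big).$$
This function is piecewise linear and vanishes exactly on $\Pi_1\cup\dots\cup\Pi_5$.
Consider the polyhedron
$$K:=\{(y,x)\in\CC\times\CC^2\mid\ \|y\|+\eps h(x)\leq1,\ \ \|x\|\leq1\}.$$
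For $\|x\|\leq1$ we have $h(x)\leq1$, so $(1-\eps)Q\subset K\subset Q$.

Take $(y,x)\in K$ and $0\leq t<1$.
Since $|v_j|\leq\sqrt5$ and $|x|\leq2$, we have $h(tx)\leq h(x)+5(1-t)$.
Hence
$$\|ty\|+\eps h(tx)\leq1-(1-t)(\|y\|-5\eps).$$
If $\|y\|>5\eps$, the right side is less than $1$.
Otherwise the left side is at most $6\eps<1$.
So $K$ is star-shaped.
In particular, it is homeomorphic to a ball and is a polyhedral domain.

Let $y(t)$, $0\leq t\leq8$, run counterclockwise around the square $\|y\|=1$ with unit speed, starting from $1$.
Then $\dot y=i\nu$, where $\nu$ is the outer unit normal of the square.
Let $x(t)$ run along the path of Lemma~\ref{lem:loop} with velocities $\pm\eps v_j$, and then rest at $0$.
The motion takes time at most $C_1\delta/\eps<1$, and $\|x(t)\|<1$ throughout.
The closed path $\gamma:=(y,x)$ lies in $\partial K$.
We check that it is a characteristic.

While $x$ rests, $\dot\gamma=(i\nu,0)\in R_Q(\gamma)\subset R_K(\gamma)$.
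Suppose that $x$ moves along a segment in $\Pi_j$.
By \eqref{eq:gram} this segment meets each other $\Pi_k$ at most once.
So at almost all times $y$ is not a corner of the square and $x$ lies on no other hyperplane.
At such a time, all small $(y',x')$ with $\gamma+(y',x')\in K$ satisfy
$$\omega(y',i\nu)+\eps\,|\omega(v_j,x')|\leq0.$$
This means that $(i\nu,\pm\eps v_j)\in R_K(\gamma)$, as required.

The action of $\gamma$ is $4-s\delta/2$, where $s\in[-\delta,\delta]$ is arbitrary.
All these closed characteristics pass through the point $(1,0)$, so Lemma~\ref{lem:halfline} applies.
\end{proof}

If $\eps$ and $\delta$ are rational, then all vertices of $K$ are rational.
So Theorem~\ref{thm:convex} fails without convexity.

\subsection{An intersection of ellipsoids}\label{ssec:ellipsoids}

Take $n\geq8$ and write $\CC^n=\CC^3\oplus\CC^{n-3}$, where $\CC^3=\CC\times\CC^2$.
Let $e:=(1,0,0)\in\CC^3$, and let $f_1,\dots,f_5$ be the first five basis vectors of $\CC^{n-3}$.
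For a parameter $0<\alpha\leq1/8$ define five pairs of vectors in $\CC^3$:
\begin{align*}
a_j&:=e,&b_j&:=(0,\ v_j/|v_j|)\qquad(1\leq j\leq4),\\
a_5&:=(\cos\alpha,\ \sin\alpha,\ 0),&b_5&:=(i\sin\alpha,\ -i\cos\alpha,\ 0).
\end{align*}
Each triple $a_j,f_j,b_j$ is orthonormal for the Hermitian product.

For an orthonormal pair $p,q$ consider the skew-Hermitian operator
$$S_{p,q}z:=\langle p,z\rangle q-\langle q,z\rangle p.$$
It has norm $1$, generates the rotation of the real plane $\R p+\R q$, and vanishes on the Hermitian orthogonal complement of $p$ and $q$.
We have
\begin{equation}\label{eq:form}
\omega(z,S_{p,q}z)=2\im\big(\langle p,z\rangle\,\overline{\langle q,z\rangle}\big).
\end{equation}
Let $\mathcal S$ be the set of the twenty operators $\pm S_{a_j,f_j}$, $\pm S_{f_j,b_j}$, and put
$$Z:=\{z\in\CC^n\mid\ |z|=1,\ \ \omega(z,Sz)=0\ \text{ for all }S\in\mathcal S\}.$$

\begin{definition}
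A path $\zeta:[0,T]\to Z$ is \emph{admissible} if for almost every $t$ there is $S\in\mathcal S\cup\{0\}$ with $\dot\zeta(t)=S\zeta(t)$.
We call $T$ its \emph{duration}.
\end{definition}

Admissible paths are $1$-Lipschitz.
They can be reversed, concatenated and multiplied by complex numbers of modulus $1$.

\begin{lemma}\label{lem:rotation}
Take $1\leq j\leq5$.
Suppose $z=z^\perp+ra_j+tb_j$ and $z'=z^\perp+r'a_j+t'b_j$ are unit vectors in $\CC^3$, where $\langle a_j,z^\perp\rangle=\langle b_j,z^\perp\rangle=0$, the numbers $r,t,r',t'$ are real, and $r,r'\geq1/2$.
Then $z$ and $z'$ are joined by an admissible path of duration at most $12\big(\sqrt{|t|}+\sqrt{|t'|}\big)$.
\end{lemma}

\begin{proof}
Put $\rho:=\sqrt{1-|z^\perp|^2}\geq1/2$.
Consider the $2$-sphere of the vectors
$$z^\perp+c_1a_j+c_2f_j+c_3b_j,\qquad (c_1,c_2,c_3)\in\R^3,\quad c_1^2+c_2^2+c_3^2=\rho^2.$$
It lies in $Z$ by \eqref{eq:form}: its coordinates along $a_j,f_j,b_j$ are real, and its coordinates along $f_k$ vanish for $k\neq j$.
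On this sphere the rotations in the planes $(c_1,c_2)$ and $(c_2,c_3)$ trace admissible paths, whose duration is the angle of rotation.
It is enough to join $(r,0,t)$ to $(\rho,0,0)$ in time $12\theta$, where $\theta:=\sqrt{|t|}\leq1$.

We may assume that $t\neq0$.
Rotate the plane $(c_1,c_2)$ by $\theta$.
Now $c_1>0$ and $c_2=r\sin\theta\in[\theta/4,\theta]$.
Rotate the plane $(c_2,c_3)$ until $c_3=0$ and $c_2>0$.
This needs an angle of at most $|t|/c_2\leq4\theta$, and afterwards $c_2\leq\theta+|t|\leq2\theta$.
Finally, rotate the plane $(c_1,c_2)$ back until $c_2=0$.
This needs the angle $\arcsin(c_2/\rho)\leq\frac\pi2\cdot4\theta\leq7\theta$.
\end{proof}

For $x\in\CC^2$ with $|x|\leq1/2$ put $\hat x:=\big(\sqrt{1-|x|^2},\,x\big)\in\CC^3$.

\begin{lemma}\label{lem:center}
For $x\in E$ with $|x|\leq1/4$ there is an admissible path from $\hat x$ to $e$ of duration at most $C_2\sqrt{|x|}$.
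\end{lemma}

\begin{proof}
Take the sequence $(x_k)$ of Proposition~\ref{prp:euclid}; it satisfies $|x_k|\leq1/2$.
Suppose the move from $x_k$ to $x_{k+1}$ has type $j$.
Then $\langle v_j,x_k\rangle$ and $\langle v_j,x_{k+1}\rangle$ are real, and $x_{k+1}-x_k\in\R v_j$.
So Lemma~\ref{lem:rotation} joins $\hat x_k$ to $\hat x_{k+1}$ in time at most $12\big(\sqrt{|x_k|}+\sqrt{|x_{k+1}|}\big)$.
The sum of these times is at most $C_2\sqrt{|x|}$.
The infinite concatenation is $1$-Lipschitz and $\hat x_k\to e$.
Hence it extends to an admissible path ending at $e$.
\end{proof}

\begin{lemma}\label{lem:phase}
Put $\varphi_0:=\arctan(\tan^2\alpha)>0$.
For $|\varphi|\leq\varphi_0$ there is an admissible path from $e$ to $\exp(i\varphi)e$ of duration at most $C_3\sqrt\alpha$.
\end{lemma}

\begin{proof}
For $|s|\leq\alpha$ put
$$z(s):=a_5\cos s+b_5\sin s=(\cos\alpha\cos s+i\sin\alpha\sin s,\ \ \sin\alpha\cos s-i\cos\alpha\sin s,\ \ 0).$$
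The argument of the first coordinate is $\varphi(s)=\arctan(\tan\alpha\tan s)$.
It takes all values in $[-\varphi_0,\varphi_0]$, and $\varphi(0)=0$.
We have $z(s)=\exp(i\varphi(s))\,\widehat{x(s)}$ for some $x(s)\in E$ with $|x(s)|\leq2\alpha\leq1/4$.
Go from $e$ to $z(0)$ by Lemma~\ref{lem:center}.
Go from $z(0)$ to $z(s)$ by Lemma~\ref{lem:rotation} with $j=5$ and $z^\perp=0$.
Go from $z(s)$ to $\exp(i\varphi(s))e$ along the path of Lemma~\ref{lem:center} multiplied by $\exp(i\varphi(s))$.
\end{proof}

\begin{theorem}\label{thm:ellipsoids}
Take $n\geq8$ and $0<\eps<1$, and let $D\subset\CC^n$ be the closed unit ball.
There is an intersection $K$ of twenty ellipsoids centered at $0$, with $(1+\eps)^{-1/2}D\subset K\subset D$, such that $\Sigma(K)$ contains a neighborhood of $\pi$ and a half-line.
\end{theorem}

\begin{proof}
Fix $\alpha\in(0,1/8]$ with $C_3\sqrt\alpha\leq\eps\pi$.
For $S\in\mathcal S$ put
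$$\beta_S(y,z):=\omega(y,\ iz+\eps Sz).$$
This real bilinear form is symmetric, because $i+\eps S$ is skew-Hermitian.
It is positive definite, because $\beta_S(z,z)=|z|^2+\eps\,\omega(z,Sz)$ and $|\omega(z,Sz)|\leq|z|^2$.
Put
$$K:=\{z\mid\beta_S(z,z)\leq1\ \text{ for all }S\in\mathcal S\}.$$
As $\mathcal S=-\mathcal S$, we have $(1+\eps)^{-1/2}D\subset K\subset D$.

Take $z\in Z$.
Then $\beta_S(z,z)=1$ for all $S\in\mathcal S$, so $z\in\partial K$.
For $y\in K$ the Cauchy--Schwarz inequality gives
$$\omega(y-z,\ iz+\eps Sz)=\beta_S(y,z)-1\leq0.$$
Hence $iz+\eps Sz\in R_K(z)$ for all $S\in\mathcal S$.
Averaging over $S$ and $-S$, we get the same for $S=0$.

Take $|\varphi|\leq\varphi_0$ and the path $\zeta$ of Lemma~\ref{lem:phase}, extended as a constant after its end.
Put
$$\gamma(t):=\exp(it)\,\zeta(\eps t),\qquad 0\leq t\leq2\pi-\varphi.$$
This path lies in $Z$.
For almost every $t$ we have $\dot\gamma=i\gamma+\eps S\gamma$ with $S\in\mathcal S\cup\{0\}$, so $\gamma$ is a characteristic.
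Since $\eps(2\pi-\varphi)\geq\eps\pi\geq C_3\sqrt\alpha$, it ends at $\exp(i(2\pi-\varphi))\exp(i\varphi)e=e=\gamma(0)$.
Finally,
$$\omega(\gamma,\dot\gamma)=|\gamma|^2+\eps\,\omega(\gamma,S\gamma)=1,$$
and so $\A(\gamma)=\pi-\varphi/2$.
Thus every number in $[\pi-\varphi_0/2,\ \pi+\varphi_0/2]$ is the action of a closed characteristic through $e$, and Lemma~\ref{lem:halfline} applies.
\end{proof}

\end{document}
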